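\documentclass{amsart}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rotation intervals and periodic points]{Rotation Intervals and Periodic Points on the Torus: A Short Proof of a Theorem of Franks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a lift of an area preserving homeomorphism of $\T^2$ homotopic to the identity. Franks proved that when the rotation set of $F$ is an interval, each rational point of it is the rotation vector of a periodic orbit with the expected least period. We give a short proof. Its only non-elementary ingredient is Brouwer's theorem that an orientation preserving homeomorphism of the plane with a periodic point has a fixed point. It uses no ergodic theory, and it treats the endpoints and the other points of the interval by a single argument.
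\end{abstract}

\maketitle

A homeomorphism of the circle whose rotation number is rational has a periodic orbit. On the torus, Poincar\'e's number is replaced by a subset of the plane, the rotation set, and a rational point of this set need not come from a periodic orbit. Franks \cite{F3} showed that it does if the homeomorphism preserves area and the rotation set is an interval.

In this article we prove his theorem by counting. The problem reduces to finding a fixed point of a lift $F$ whose rotation set contains $0$ and lies on a line. Displacement across this line grows sublinearly. If $F$ has no fixed point, we find a second, independent direction in which displacement is bounded below. Since $0$ is in the rotation set, there are then arbitrarily long orbit segments which stay bounded in the second direction. Such a segment with $n$ steps is confined to a parallelogram of bounded width and of length $o(n)$. It must therefore come back close to itself, and Brouwer's theorem forbids this.

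\section{Background and Definitions}

Throughout, $f$ is a homeomorphism of $\T^2=\R^2/\Z^2$ homotopic to the identity, $\pi:\R^2\to\T^2$ is the projection, and $F:\R^2\to\R^2$ is a lift of $f$. Thus $F$ preserves orientation and commutes with integer translations. Each function $F^n(x)-x$ is $\Z^2$-periodic, so it is bounded and may be regarded as a function on $\T^2$. We call $f$ \emph{area preserving} if it preserves the Lebesgue probability measure $\mu$.

\begin{definition}[\cite{MZ}]\label{rot}
The \emph{rotation set} $\cR(F)$ consists of all limits of sequences
\[
\frac{F^{n_i}(x_i)-x_i}{n_i},\qquad x_i\in\R^2,\quad n_i\to\infty .
\]
The \emph{rotation vector} of a point $x$ is $\rho(x,F)=\lim_{n\to\infty}(F^n(x)-x)/n$, when the limit exists.
\end{definition}

\begin{definition}
If $f$ is area preserving, the \emph{mean rotation vector} of $F$ is
\[
\rho_\mu(F)=\int_{\T^2}(F(x)-x)\,d\mu .
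\]
\end{definition}

Writing $F^n(x)-x$ as a telescoping sum and using the invariance of $\mu$, we get
\begin{equation}\label{mean}
\int_{\T^2}(F^n(x)-x)\,d\mu=n\,\rho_\mu(F).
\end{equation}

Misiurewicz and Ziemian \cite{MZ} showed that $\cR(F)$ is compact and convex. Franks showed that a rational point of $\cR(F)$ is realized by a periodic orbit if it is an extreme point \cite{F1} or lies in the planar interior \cite{F2}. We use none of these results. Our subject is the following one.

\begin{main}[Franks \cite{F3}]
If $f$ is area preserving and $\cR(F)$ is an interval, then every rational vector in $\cR(F)$ is the rotation vector of a lift of a periodic point of $f$.
\end{main}

The proof in \cite{F3} has two cases. For a point which is not an endpoint, it builds pseudo-orbits in several directions and joins them into a closed one. This uses the ergodic measures which \cite{MZ} attaches to extreme points, the theorems of Birkhoff and Poincar\'e, and the Oxtoby--Ulam theorem \cite{OU} on approximation by ergodic homeomorphisms. For an endpoint it appeals to a separate fixed point theorem, \cite[(3.5)]{F1}.

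Later work removed or replaced the area hypothesis. Jonker and Zhang \cite{JZ} showed that it is not needed when the interval has irrational slope. Kocsard and Koropecki \cite{KK} assumed instead that every essential simple closed curve meets its image. Their proof uses a theorem of Guillou on Brouwer lines invariant under an integer translation, and it too refers the endpoints to \cite{F1}.

The proof below shares two ideas with \cite{F3}: closing up pseudo-orbits by a positive integer combination of their displacements, which goes back to \cite{F2}, and composing $F$ with a small translation. We use the first in contrapositive form, to obtain a one-sided bound on displacement like the one that \cite{KK} gets from a Brouwer line. Once this bound is available, a single integration takes the place of the Oxtoby--Ulam theorem. A pigeonhole argument takes the place of both the ergodic measures and the endpoint theorem. Related counting arguments have been used for other purposes by Guih\'eneuf and Koropecki \cite{GK} and, together with Brouwer theory, by Wang and Zhang \cite{WZ}.

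The one dynamical theorem we quote is classical. Short proofs are given in \cite{Bn} and \cite{Fa}.

\begin{theorem}[Brouwer \cite{Br}]\label{brouwer}
An orientation preserving homeomorphism of $\R^2$ which has a periodic point has a fixed point.
\end{theorem}

We apply it through pseudo-orbits.

\begin{definition}
An \emph{$\eps$-chain} for $F$ from $x_0$ to $x_n$ is a sequence $x_0,\dots,x_n$, with $n\ge1$, such that $\|F(x_i)-x_{i+1}\|<\eps$ for $0\le i<n$. It has $n$ \emph{steps}, and it is \emph{periodic} if $x_n=x_0$. Chains for $f$ are defined in the same way, using the flat metric $d$ on $\T^2$.
\end{definition}

Chains can be concatenated, and an integer translate of an $\eps$-chain for $F$ is again one. The next lemma is \cite[(2.1)]{F2}. We include a proof, based on the familiar device of moving a finite set by two shears.

\begin{lemma}\label{nochain}
A lift $F$ without fixed points has no periodic $\eps$-chain when $\eps$ is small enough.
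\end{lemma}

\begin{proof}
By periodicity there is $\eps>0$ with $\|F(x)-x\|\ge2\eps$ for all $x$. Suppose there is a periodic $\eps$-chain, and let $x_0,\dots,x_n$ be a shortest one. Then the points $a_i=F(x_i)$, $0\le i<n$, are distinct, and so are the points $b_i=x_{i+1}$. Rotating the axes if necessary, choose orthonormal coordinates $(s,t)$ in which the $s(a_i)$ are distinct and the $t(b_i)$ are distinct. Take continuous functions $\alpha,\beta:\R\to(-\eps,\eps)$ with
\[
\alpha(s(a_i))=t(b_i)-t(a_i),\qquad \beta(t(b_i))=s(b_i)-s(a_i).
\]
The shears $V(s,t)=(s,t+\alpha(s))$ and $H(s,t)=(s+\beta(t),t)$ are orientation preserving homeomorphisms, and $HV(a_i)=b_i$. So $x_0$ is a periodic point of $HVF$. But $HV$ moves each point by less than $2\eps$, so $HVF$ has no fixed point. This contradicts (\ref{brouwer}).
\end{proof}

\section{Proof of the Main Theorem}

We deduce the theorem from the following proposition, which makes no assumption on the rotation set.

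\begin{proposition}\label{drift}
Suppose $f$ is area preserving and $F$ has no fixed point. Then there are a linear functional $L:\R^2\to\R$ and a constant $C\ge0$ such that
\begin{itemize}
\item[(a)] $L(F^n(x)-x)\ge -C$ for all $x\in\R^2$ and $n\ge0$;
\item[(b)] $L(\rho_\mu(F))>0$.
\end{itemize}
\end{proposition}

Here is the theorem in full, including the statement about the period. The interval may be a single point.

\begin{theorem}\label{thm}
Suppose $f$ is area preserving and $\cR(F)$ is contained in a line. Let $\nu=(p/q,r/q)\in\cR(F)$, where $p,q,r$ are integers with $q\ge1$ and $\gcd(p,q,r)=1$. Then there is $z\in\R^2$ with $F^q(z)=z+(p,r)$. Moreover, $\rho(z,F)=\nu$ and $\pi(z)$ has least period $q$.
\end{theorem}

\begin{proof}
We start with the usual reduction. The map $G=F^q-(p,r)$ is a lift of $f^q$. Since $F(x)-x$ is bounded, the $n_i$ in (\ref{rot}) may be taken to be multiples of $q$. Hence $\cR(G)=q\cR(F)-(p,r)$, a set which contains $0$ and lies on a line. A fixed point $z$ of $G$ satisfies $F^q(z)=z+(p,r)$, and so $\rho(z,F)=\nu$. The least period $k$ of $\pi(z)$ divides $q$, and $(p,r)=(q/k)(F^k(z)-z)$. Thus $q/k$ divides $p$, $q$ and $r$, which gives $k=q$.

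It is therefore enough to show that $F$ has a fixed point when $0\in\cR(F)\subset\ker M$ for some linear functional $M\ne0$. Suppose it has none. Take $\eps$ from (\ref{nochain}), and $L$ and $C$ from (\ref{drift}).

The vectors $(F^n(x)-x)/n$ are bounded, and all their limits as $n\to\infty$ lie in $\ker M$. Hence $M(F^n(x)-x)/n\to0$ uniformly in $x$, and so
\[
m_n=\max_{0\le j\le n}\ \sup_{x}\,|M(F^j(x)-x)|
\]
is $o(n)$. By \eqref{mean} it follows that $M(\rho_\mu(F))=0$. In view of (b), $L$ and $M$ are linearly independent.

For each $n\ge1$ there is a point $x$ with $L(F^n(x)-x)\le1$. Otherwise, cutting orbits into blocks of $n$ steps and applying (a) to the remainder, we would have $L(F^k(x)-x)\ge\lfloor k/n\rfloor-C$ for all $k$ and $x$. This would give $L\ge1/n$ on $\cR(F)$, whereas $0\in\cR(F)$. For such a point $x$, and $0\le j\le n$, two applications of (a) give
\[
-C\le L(F^j(x)-x)=L(F^n(x)-x)-L(F^n(x)-F^j(x))\le 1+C .
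\]
So the $n+1$ vectors $F^j(x)-x$ all lie in the parallelogram
\[
\{v\in\R^2:\ |L(v)|\le C+1,\ |M(v)|\le m_n\}.
\]
This can be covered by $O(m_n+1)=o(n)$ sets of diameter less than $\eps$. When $n$ is large, two of the vectors lie in the same set, so $\|F^j(x)-F^i(x)\|<\eps$ for some $i<j$. Then $F^i(x),\dots,F^{j-1}(x),F^i(x)$ is a periodic $\eps$-chain, contrary to the choice of $\eps$.
\end{proof}

It remains to prove the proposition, for which we need two elementary lemmas. The first is a uniform version of the well known chain transitivity of area preserving maps.

\begin{lemma}\label{connect}
Suppose $f$ is area preserving and $\eps>0$. There is a constant $K$ such that for all $x,y\in\R^2$ some $\eps$-chain for $F$ goes from $x$ to a point of $y+\Z^2$ within distance $K$ of $x$.
\end{lemma}

\begin{proof}
Let $A_0=\{\pi(x)\}$, and let $A_{n+1}$ be the open $\eps$-neighborhood of $f(A_n)$ in $\T^2$. For $n\ge1$, $A_n$ is the set of ends of $n$-step $\eps$-chains for $f$ starting at $\pi(x)$. Let $b>0$ be the area of a ball of radius $\eps/2$ in $\T^2$.

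If $A_{n+1}\ne\T^2$, then by connectedness some point is at distance exactly $\eps/2$ from $f(A_n)$. The open ball of radius $\eps/2$ about it lies in $A_{n+1}\setminus f(A_n)$, so $\mu(A_{n+1})\ge\mu(A_n)+b$. Also, once some $A_n$ equals $\T^2$, so do all later ones. Hence $A_N=\T^2$ for any fixed integer $N>1/b$.

Now lift an $N$-step $\eps$-chain from $\pi(x)$ to $\pi(y)$ to an $\eps$-chain for $F$ starting at $x$. It ends in $y+\Z^2$, within distance $K=N(\eps+\max_z\|F(z)-z\|)$ of $x$.
\end{proof}

\begin{lemma}\label{half}
If $S\subset\Z^2$ is closed under addition and $0\notin S$, there is a linear functional $L\ne0$ with $L\ge0$ on $S$.
\end{lemma}

\begin{proof}
Suppose $\sum t_iw_i=0$ for finitely many $w_i\in S$ and real numbers $t_i>0$. This is a linear system for the $t_i$ with integer coefficients, so its rational solutions are dense among its real ones. We may thus take the $t_i$ to be positive rationals and, after scaling, positive integers. But then $0\in S$. So $0$ is not in the convex hull of $S$, and some line through $0$ has this convex set in one of its closed half planes.
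\end{proof}

\begin{proof}[Proof of (\ref{drift})]
Take $\eps$ from (\ref{nochain}) and $K$ from (\ref{connect}). Let $S$ be the set of $w\in\Z^2$ for which there is an $\eps$-chain for $F$ from $0$ to $w$. Translating and concatenating chains shows that $S$ is closed under addition, and $0\notin S$ by the choice of $\eps$. By (\ref{half}) there is a unit vector $e$ such that $L(v)=\langle v,e\rangle$ is nonnegative on $S$.

Consider any $\eps$-chain for $F$, say from $x$ to $y$. By (\ref{connect}) there is an $\eps$-chain from $0$ to $x+a$, with $a\in\Z^2$ and $\|x+a\|\le K$. Follow it by the translate of the given chain from $x+a$ to $y+a$. Using (\ref{connect}) again, continue to a point $w\in\Z^2$ within distance $K$ of $y+a$. Then $w\in S$ and $\|w-(y-x)\|\le2K$. Therefore
\begin{equation}\label{bound}
L(y-x)\ge-2K\quad\text{whenever there is an $\eps$-chain from $x$ to $y$.}
\end{equation}
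Orbit segments of $F$ are $\eps$-chains, so (a) holds with $C=2K$.

Orbit segments of $G=F-\frac{\eps}{2}e$ are also $\eps$-chains for $F$, and $G$ is a lift of an area preserving homeomorphism homotopic to the identity. Applying \eqref{mean} to $G$, and then \eqref{bound}, we obtain
\[
n\Bigl(L(\rho_\mu(F))-\frac{\eps}{2}\Bigr)=n\,L(\rho_\mu(G))=\int_{\T^2}L(G^n(x)-x)\,d\mu\ge-2K
\]
for every $n\ge1$. Hence $L(\rho_\mu(F))\ge\eps/2$, which is (b).
\end{proof}

\begin{remark}
The auxiliary result \cite[(2.1)]{F3} also follows. It gives the conclusion of (\ref{thm}) for any area preserving $f$, provided the rational vector $\nu$ is interior to the convex hull of $\cR(F)\cup B$ for every ball $B$ centered at $\rho_\mu(F)$. As before, we may assume $\nu=0$. If $F$ had no fixed point, (a) would give $L\ge0$ on $\cR(F)$, and (b) would give $L>0$ on a small such ball. Then $0$ could not be interior to the convex hull.
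\end{remark}

\end{document}
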